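\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Consensus time of the multi-state voter model\\ beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The consensus time of the multi-state voter model is known to follow the mean-field formula, to leading order, on lattices of dimension $d\ge2$ and on many other networks. Here we determine how accurate this formula is, and we compute its first correction. For every vertex-transitive network, any number of states and any initial configuration, we give an explicit expression for the mean consensus time with an error of at most $CK\eps\ln(1+1/\eps)$. In it, $K=\sum\lambda^{-1}$ and $\eps=K^{-2}\sum\lambda^{-2}$ are sums over the Laplacian spectrum and $C$ is an absolute constant. On two- and three-dimensional lattices we then find the correction exactly, including its dependence on the initial densities, and thereby show that the error bound is optimal. All results are proved analytically.
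\end{abstract}

\section{Introduction}

The voter model \cite{CS,HL} is the basic example of a system that orders through imitation alone, and it is used to describe both opinion formation \cite{CFL} and neutral evolution. In its multi-state version, each of $N$ agents holds one of $S$ equivalent states and repeatedly adopts the state of a random neighbor. A finite connected population ends in consensus, after a time whose mean we call $T$. On a large complete graph with initial densities $\vec x=(x_1,\dots,x_S)$,
\begin{equation}\label{mf}
T\simeq N\,M(\vec x),\qquad M(\vec x)=-\sum_{i=1}^S(1-x_i)\ln(1-x_i).
\end{equation}
This formula comes from population genetics \cite{Littler,Tavare}. Starnini, Baronchelli and Pastor-Satorras \cite{SBP} gave a short derivation of it, and Pickering and Lim \cite{PL} later solved the complete graph at finite $N$. The simulations in Ref.~\cite{SBP} showed that a square lattice of only $400$ sites follows $M(\vec x)$ closely, while a ring does not. They also showed that, on the ring, blocks of aligned agents delay consensus.

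On other mean-field-like networks, the known results concern the leading order. Cox \cite{Cox} proved that Eq.~(\ref{mf}) holds asymptotically on periodic lattices with $d\ge2$, once $N$ is replaced by a suitable time scale. Oliveira \cite{Oliveira} extended this to vertex-transitive graphs and to the whole distribution of the consensus time. His relative error is $O((\rho\ln(1/\rho))^{1/6})$, where $\rho$ is the ratio of the mixing time to the meeting time of two random walkers. Hermon \cite{Hermon} showed that convergence only requires the corresponding condition on the relaxation time. Related work treats the diffusion limit of the densities \cite{Blythe,CCC,CC} and the decay of the number of states \cite{HLYZ}. On the square lattice $\rho$ is of order $1/\ln N$, so these results leave room for very large deviations from Eq.~(\ref{mf}). For a simpler quantity, the time at which one walker hits a fixed set, Berestycki, Hermon and Teyssier \cite{BHT} found that the classical error bounds can be squared in $d=2,3$. To our knowledge, no correction term was known for the consensus time.

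In this paper we go past the leading order. We first prove that, on every vertex-transitive network, Eq.~(\ref{mf}) holds with $N$ replaced by Kemeny's constant $K$ and with one explicit term that accounts for the initial pattern. The relative error is $O(\eps\ln(1+1/\eps))$, where $\eps$ is a spectral parameter which is always $O(\rho)$ and is of order $\rho^2$ in $d=2,3$; see Eq.~(\ref{main1}). We then compute the correction on the square and cubic lattices, Eq.~(\ref{main2}). For instance, on the square lattice with randomly placed states,
\begin{equation}\label{square}
T=M(\vec x)\,N\Big(\frac{\ln N}{\pi}+0.195\ldots\Big)-\frac{2\mathcal G}{3\pi}\,\frac{N\ln\ln N}{\ln N}+O\Big(\frac{N}{\ln N}\Big),
\end{equation}
where $\mathcal G=0.9159\ldots$ is Catalan's constant. Eq.~(\ref{main2}) also gives the term of order $N/\ln N$. Only the $N\ln N$ term follows from Refs.~\cite{Cox,Oliveira}.

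Our method is to build approximate solutions of the exact backward equation. The idea of adding correctors to a test function is classical \cite{PSV}. Our first corrector is the voter counterpart of the potential used for meeting times in Ref.~\cite{CTW}, and the density is treated as a martingale, as in Ref.~\cite{CCC}. The new ingredients are the cubic and quartic correctors, and a resummation of the quadratic one close to consensus.

Sec.~\ref{sec:net} contains the analysis on general networks. Sec.~\ref{sec:lat} derives the correction on lattices and discusses its consequences, and Sec.~\ref{sec:concl} concludes.

\section{Mean-field analysis on networks}\label{sec:net}

We consider $N\ge2$ sites, where site $v$ copies site $z$ at rate $q(v,z)=q(z,v)$, and we assume the network to be connected. The usual rule on a regular graph has $q=1/\text{degree}$ on each edge. By Wald's identity, it gives the same mean times as discrete updates of duration $1/N$. Let
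\[
\Delta g(v)=\sum_z q(v,z)[g(z)-g(v)],\qquad P_t=e^{t\Delta}.
\]
Our only further assumption is that the network is \emph{walk-regular}, meaning that $P_t(v,v)$ does not depend on $v$. This holds on all vertex-transitive networks. With $\lambda_1\le\dots\le\lambda_{N-1}$ the nonzero eigenvalues of $-\Delta$, we set
\begin{equation}
K=\sum_a\frac1{\lambda_a},\qquad K_2=\sum_a\frac1{\lambda_a^2},\qquad \eps=\frac{K_2}{K^2}.
\end{equation}
The quantity $K$ is Kemeny's constant. On a transitive network it is twice the mean meeting time of two stationary walkers \cite{AF}. Note that $1/(N-1)\le\eps\le 1/(K\lambda_1)\le 1$. We write $\av g=N^{-1}\sum_v g(v)$ and take all norms with respect to this average. Throughout this section, $C$ and the constants in $O(\cdot)$ are absolute.

The indicator $\eta^i$ of state $i$ evolves as a binary voter model. For a binary configuration $\eta$, let $\tau$ be the absorption time and let $\Theta(\eta)=\E[\tau;\,\eta_\tau\equiv1]$. The density $m_t=\av{\eta_t}$ is a martingale, so it equals the conditional probability of ending at $1$. Exactly one state wins, and therefore
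\begin{equation}\label{split}
T=\sum_{i=1}^S\Theta(\eta^i),\qquad \Theta(\eta)=\E\int_0^\tau m_t\,dt .
\end{equation}
We may thus fix one binary initial configuration $\eta_0$, of density $x\in(0,1)$.

To estimate $\Theta(\eta_0)$ we use test functions $F$ defined on the whole cube $\eta\in[0,1]^N$, where we write
\[
m=\av\eta,\qquad y=1-m,\qquad p=my,\qquad \delta=\eta-m,\qquad \partial_v=N\frac{\partial}{\partial\eta(v)} .
\]
Primes will denote derivatives in $m$. Let $\HH F(\eta)=\frac{d}{dt}F(P_t\eta)|_{t=0}$ be the derivative along the heat flow, which leaves $m$ unchanged. In a binary configuration, site $v$ flips at rate $|\Delta\eta(v)|$, in the direction given by the sign of $\Delta\eta(v)$. By Taylor's formula, the generator of the voter model applied to $F$ is therefore $\HH F+\mathcal D[\partial^2F]$, where, for a family of functions $\Phi=(\Phi_v)$,
\[
\mathcal D[\Phi](\eta)=\frac1{N^2}\sum_v|\Delta\eta(v)|\int_0^1(1-\theta)\,\Phi_v(\eta^{v,\theta})\,d\theta .
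\]
Here $\eta^{v,\theta}$ lies at a fraction $\theta$ of the way from $\eta$ to the configuration with $v$ flipped. We define a positive measure by $\mu(\Phi)=\E\int_0^\tau\mathcal D[\Phi](\eta_t)\,dt$. Dynkin's formula then reads
\begin{equation}\label{dynkin}
F(\eta_0)+\E\int_0^\tau\HH F(\eta_t)\,dt+\mu(\partial^2F)=0 .
\end{equation}
It holds for every continuous $F$ that vanishes at $\eta\equiv0$ and $\eta\equiv1$, is twice continuously differentiable for $m<1$, and has $\partial_v^2F=O(y^{-5/3})$ at fixed $N$. The last condition makes the Taylor remainder integrable on the edges that end at $\eta\equiv1$.

The law of $m$ under $\mu$ does not depend on the network. Indeed, let $G(x,m)=\min(x,m)[1-\max(x,m)]$ and let $h$ be continuous. The function $F=\int_0^1G(m,m')h(m')\,dm'$ has $\HH F=0$ and $\partial_v^2F=-h(m)$, so Eq.~(\ref{dynkin}) shows that $m$ has density $G(x,m)$ under $\mu$. Hence, for every $h\ge0$,
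\begin{equation}\label{green}
\mu(h(m))\le x\int_0^1(1-m)\,h(m)\,dm .
\end{equation}

We now construct the test function. Let $e_a$ be real orthonormal eigenfunctions, and define
\begin{gather*}
Z_v(z)=\sum_a\frac{e_a(v)e_a(z)}{\lambda_a},\qquad U(v)=\av{Z_v\delta},\\
Q=\av{\delta U}=\sum_a\frac{\av{e_a\eta}^2}{\lambda_a},\qquad R=\av{U^2},\qquad J=\av{\delta U^2}.
\end{gather*}
Thus $-\Delta U=\delta$, and $Q$ is the electrostatic energy of the pattern. Walk-regularity gives $Z_v(v)=K$ and $\av{Z_v^2}=K_2$, so that $|Z_v(z)|\le K$ and $|\av{Z_vZ_z}|\le K_2$. On the cube we have $\|\delta\|_\infty\le1$, $\|\delta\|_1\le2p$ and $\|\delta\|_2^2\le p$. It follows that
\begin{equation}\label{apriori}
\begin{gathered}
\|U\|_\infty\le2Kp,\qquad \|U\|_\infty^2\le K_2p,\qquad Q\le4Kp^2,\qquad Q^2\le4K_2p^3,\\
|J|\le2K_2p^2,\qquad R\le4K_2p^2,\qquad |\av{UZ_v}|\le2K_2p,\qquad |\av{\delta UZ_v}|\le K_2p .
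\end{gathered}
\end{equation}
From $\partial_vm=1$, $\partial_v\delta=N\mathbf 1_v-1$ and $\partial_vU=Z_v$ we obtain
\begin{equation}\label{derivs}
\begin{aligned}
\partial_vQ&=2U(v), & \partial_v^2Q&=2K,\\
\partial_vR&=2\av{UZ_v}, & \partial_v^2R&=2K_2,\\
\partial_vQ^2&=4QU(v)=O(K_2p^2), & \partial_v^2Q^2&=4KQ+8U(v)^2,\\
\partial_vJ&=U(v)^2-R+2\av{\delta UZ_v}=O(K_2p),\quad & \partial_v^2J&=4KU(v)-4\av{UZ_v}+2\av{\delta Z_v^2}.
\end{aligned}
\end{equation}
Along the heat flow, $\HH\delta=\Delta\delta$ and $\HH U=-\delta$. Moreover $\Delta(U^2)=-2\delta U+\Gamma$, where $\Gamma(v)=\sum_zq(v,z)[U(z)-U(v)]^2$ is nonnegative and has mean $2Q$. Binary configurations satisfy $\delta^2=p+(1-2m)\delta$, so for them
\begin{equation}\label{heat}
\HH Q=-2p,\qquad \HH R=-2Q,\qquad |\HH J|=|\av{\delta\Gamma}-4(1-2m)Q|\le6Q .
\end{equation}

With $w=1/y$, our ansatz is
\begin{equation}\label{F0}
F_0=-Ky\ln y+\tfrac12wQ .
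\end{equation}
It satisfies $\HH F_0=-m$ on binary configurations. In its second derivative the two terms $\mp Kw$ cancel, leaving
\[
\partial_v^2F_0=\tfrac12w''Q+2w'U(v).
\]
To remove most of this remainder we split $w=b+\omega$, with $b=1/(y+\eps)$ and $\omega=\eps/[y(y+\eps)]$, and we introduce
\[
F_1=\frac1K\Big(\tfrac18b''Q^2+\tfrac12b'J\Big),\qquad F_2=\frac{b^2R}{K}.
\]
Since $b^{(j)}=j!\,b^{j+1}$ and $bp\le1$, Eqs.~(\ref{apriori}) and (\ref{derivs}) give
\[
\partial_v^2F_1=\tfrac12b''Q+2b'U(v)+O(K_2b^2/K),\qquad \partial_v^2F_2=O(K_2b^2/K).
\]
Now $K_2b^2/K=K\eps b^2\le K\omega$. Also $|\omega^{(j)}|\le C\omega/y^j$ for $j=1,2$, so $\frac12\omega''Q+2\omega'U(v)=O(K\omega)$ by Eq.~(\ref{apriori}). Therefore
\[
|\partial_v^2(F_0-F_1)|+|\partial_v^2F_2|\le CK\omega .
\]
By Eq.~(\ref{heat}), $|\HH F_1|\le4b^2Q/K=-2\HH F_2$ on binary configurations. Since $bp\le m$, we also have $|F_1|+F_2\le CK\eps m^2$. Applying Eq.~(\ref{dynkin}) first to $F_0-F_1$ and then to $F_2$, we find
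\begin{align*}
|\Theta(\eta_0)-F_0(\eta_0)|&\le|F_1(\eta_0)|+CK\mu(\omega)-2\,\E\int_0^\tau\HH F_2(\eta_t)\,dt\\
&\le CK\eps x^2+CK\mu(\omega).
\end{align*}
Eq.~(\ref{green}) gives $\mu(\omega)\le x\,\eps\ln(1+1/\eps)$, and so
\begin{equation}\label{onestate}
|\Theta(\eta_0)-F_0(\eta_0)|\le C\,x\,K\eps\ln(1+1/\eps).
\end{equation}

The error is proportional to $x$, so it can be summed over any number of states. This proves our first result. \emph{On every walk-regular network, and for every initial configuration other than consensus,}
\begin{equation}\label{main1}
\boxed{\;\bigg|\,T-K\,M(\vec x)-\sum_{i=1}^S\frac{Q(\eta^i)}{2(1-x_i)}\bigg|\le C\,K\eps\ln\Big(1+\frac1\eps\Big),\;}
\end{equation}
\emph{where $C$ is an absolute constant.}

We call the initial condition \emph{homogeneous} when the $Nx_i$ agents of each state are placed uniformly at random, and we write $T^H$ for the corresponding average of $T$. In that case
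\begin{equation}\label{random}
\E\av{e_a\eta^i}^2=\frac{x_i(1-x_i)}{N-1}.
\end{equation}
The pattern term in Eq.~(\ref{main1}) then averages to $K/[2(N-1)]\le K\eps/2$ and is absorbed in the error. With one update per agent per unit time, and with $N=L^d$ on lattices, the orders of magnitude are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
network & $K$ & $\eps$ & bound on $|T^H-KM(\vec x)|$\\
\hline
$d=2$ & $N\ln N$ & $(\ln N)^{-2}$ & $N\ln\ln N/\ln N$\\
$d=3$ & $N$ & $L^{-2}$ & $L\ln L$\\
$d=4$ & $N$ & $N^{-1}\ln N$ & $(\ln N)^2$\\
$d\ge5$, hypercubes, transitive expanders & $N$ & $N^{-1}$ & $\ln N$\\
\hline
\end{tabular}
\end{center}
In particular, the deviations of relative order $1/\ln N$ that one might expect on the square lattice only renormalize the time scale $K$. They do not affect the dependence on $\vec x$. On the ring, by contrast, $\eps\to1/5$ and there is no small parameter. Both facts are in line with the simulations of Ref.~\cite{SBP}.

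\section{Corrections in finite dimensional lattices}\label{sec:lat}

We now take the periodic lattice of side $L$ in dimension $d=2$ or $3$, with nearest-neighbor copying. Both sides of the final formula, Eq.~(\ref{main2}), scale as a time, so in deriving it we may choose $q=L^2/(2d)$. The eigenvalues are then comparable to $|k|^2$, with $k\in\mathbb Z^d\setminus\{0\}$ and $|k_j|\le L/2$. Hence $K_2$ is of order one, $K$ is of order $\ln L$ or $L$, $\eps$ is of order $K^{-2}$, and $K/N\le CK^{-2}$. Constants are independent of $L$, which is taken large. Integrals over $r$ and $s$ run over $(0,\infty)$ unless stated otherwise.

\subsection{Resummed test function}

The logarithm in Eq.~(\ref{main1}) comes from configurations close to consensus, where $w$ is singular. To resolve this region we give each diffusive time scale $s$ its own weight $\phi_s(m)$. We require $\phi_0=w$ and
\begin{equation}\label{phi}
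K\,\frac{\partial\phi_s}{\partial s}=m(1-m)\phi_s''+4(1-2m)\phi_s' .
\end{equation}
For $\phi_s=\sum_{n\ge0}\alpha_n(s)m^n$ this means
\begin{equation}\label{alpha}
K\dot\alpha_n=(n+1)(n+4)\alpha_{n+1}-n(n+7)\alpha_n,\qquad\alpha_n(0)=1 .
\end{equation}
We solve the system with $\alpha_n\equiv0$ for $n>n_0$ and let $n_0\to\infty$. The solutions are nonnegative and increase with $n_0$. Since $(n+1)(n+4)\le n(n+7)$ for $n\ge2$, downward induction gives $\alpha_n\le1$ for $n\ge2$, and then $\alpha_1\le5/4$ and $\alpha_0\le1+5s/K$. The limit therefore exists, solves Eq.~(\ref{alpha}), and satisfies
\begin{equation}\label{phibound}
0\le\phi_s\le C(y^{-1}+s/K),\qquad 0\le\phi_s^{(j)}\le Cy^{-j-1}\quad(1\le j\le4).
\end{equation}

Next we introduce the smoothed field, its variance and the centered heat kernel,
\[
u_r=P_r\delta,\qquad V_r=\av{u_r^2},\qquad k_r^v(z)=NP_r(v,z)-1,\qquad \kappa_r=\sum_ae^{-2\lambda_ar}.
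\]
They satisfy $\partial_vu_r=k_r^v$, $\|k_r^v\|_1\le2$, $\|k_r^v\|_2^2=\kappa_r$ and $\|k_r^v\|_\infty=\kappa_{r/2}$, as well as
\begin{equation}\label{kappa}
\int2\kappa_r\,dr=K,\qquad\int2V_r\,dr=Q,\qquad\kappa_r\le Cr^{-3/2}e^{-r/C}.
\end{equation}
With $A_{s,r}=V_{s+r}V_r$ and $B_{s,r}=\av{u_{2s+r}u_r^2}$, the test function is
\begin{equation}\label{F}
F=f(m)+\int\phi_sV_s\,ds-\frac1K\iint\big(\phi_s''A_{s,r}+4\phi_s'B_{s,r}\big)\,ds\,dr ,
\end{equation}
where $f$ is defined by $f''=-2\int\phi_s\kappa_s\,ds$ and $f(0)=f(1)=0$. At fixed $N$, the field $u_r$ is $O(y)$ and decays exponentially in $r$. So $F$ is smooth for $m<1$, is continuous on the cube, and vanishes at both consensus states.

The operator $\HH$ acts on $V_s$ as $\partial/\partial s$, and on $A_{s,r}$ and $B_{s,r}$ as $\partial/\partial r$. Binary configurations have $A_{s,0}=pV_s$ and $B_{s,0}=\av{u_{2s}\delta^2}=(1-2m)V_s$. For them, Eq.~(\ref{phi}) gives
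\[
\HH F=\int\frac{\partial}{\partial s}(\phi_sV_s)\,ds=-wV_0=-m .
\]
Once the second derivatives are bounded, Eq.~(\ref{dynkin}) will thus give
\begin{equation}\label{exact}
\Theta(\eta_0)=F(\eta_0)+\mu(\partial^2F).
\end{equation}

\subsection{Size of the remainder}

Let $\beta_r=\|u_r\|_\infty$, which decreases with $r$, and let $\xi=\int\beta_r\,dr$. We have $V_r\le2y\beta_r$. Since $V_r$ decreases, Eq.~(\ref{kappa}) gives $V_{r/2}\le Q/r$. From $u_r(v)=\av{k_r^v\delta}=\av{k^v_{r/2}u_{r/2}}$ we then get
\[
\beta_r\le\min\big(1,\;Cyr^{-3/2},\;CQ^{1/2}r^{-5/4}\big).
\]
Integrating, and splitting the second integral below at $r=\xi$, we obtain
\begin{equation}\label{xi}
\xi\le C\min(y^{2/3},Q^{2/5}),\qquad\int r^{-1/2}\beta_r\,dr\le3\sqrt\xi .
\end{equation}

The derivatives that enter $\partial_v^2F$ are $\partial_vV_s=2u_{2s}(v)$, $\partial_v^2V_s=2\kappa_s$ and
\begin{align*}
\partial_vA&=2u_{2s+2r}(v)V_r+2V_{s+r}u_{2r}(v), &
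\partial_v^2A&=2\kappa_rV_{s+r}+2\kappa_{s+r}V_r+8u_{2s+2r}(v)u_{2r}(v),\\
\partial_vB&=\av{k^v_{2s+r}u_r^2}+2\av{u_{2s+r}u_rk_r^v}, &
\partial_v^2B&=2\av{u_{2s+r}(k_r^v)^2}+4\av{k^v_{2s+r}k_r^vu_r}.
\end{align*}
Writing $I_1=\beta_s\beta_r$ and $I_2=\kappa_{s+r/2}\beta_r$, we have
\begin{align*}
A&=O(y^2I_1), & \partial_vA&=O(yI_1), & \partial_v^2A&=2\kappa_rV_{s+r}+O(I_1+yI_2),\\
B&=O(yI_1), & \partial_vB&=O(I_1+yI_2), & \partial_v^2B&=2\av{u_{2s+r}(k_r^v)^2}+O(I_2).
\end{align*}
By the choice of $f$, the first two terms of Eq.~(\ref{F}) contribute $\int[\phi_s''V_s+4\phi_s'u_{2s}(v)]\,ds$ to $\partial_v^2F$. We multiply this by $K=\int2\kappa_r\,dr$ and use Eq.~(\ref{phibound}) on the remaining terms. The outcome is
\begin{equation}\label{rem}
K\partial_v^2F=\iint\Big[2\phi_s''\kappa_r(V_s-V_{s+r})+8\phi_s'X_{s,r}+O(y^{-3}I_1+y^{-2}I_2)\Big]ds\,dr,
\end{equation}
where $X_{s,r}=\kappa_ru_{2s}(v)-\av{u_{2s+r}(k_r^v)^2}$.

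We claim that every term in Eq.~(\ref{rem}) is $O(y^{-2}\sqrt\xi)$. For the last two, Eqs.~(\ref{kappa}) and (\ref{xi}) give $\iint I_1=\xi^2\le Cy\sqrt\xi$ and $\iint I_2\le C\sqrt\xi$. For the first one, $V_s-V_{s+r}\ge0$ and
\[
\iint\kappa_r(V_s-V_{s+r})\,ds\,dr=\int\kappa_r\int_0^rV_s\,ds\,dr\le C\int s^{-1/2}V_s\,ds\le Cy\sqrt\xi .
\]
For the term in $X_{s,r}$ it suffices to prove
\begin{equation}\label{X}
\int|X_{s,r}|\,dr\le Cs^{-1/2}\beta_s .
\end{equation}
The range $r\ge s$ is covered by $|X_{s,r}|\le2\kappa_r\beta_s$.

For $r<s$ we use the smoothness of $u_{2s+r}$. Let $|z|$ be the Euclidean length on the torus divided by $L$. Before projection to the torus, the coordinates of the walk at time $s$ are independent, and each has a unimodal law with maximum at most $C/(L\sqrt s)$. A translation by $z$ thus changes $P_s(v,\cdot)$ by at most $C|z|/\sqrt s$ in total variation. Applying this twice to $u_t=P_{s/2}P_{s/2}u_{t-s}$, we get for $t\ge2s$
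\[
|u_t(v+z)+u_t(v-z)-2u_t(v)|\le C|z|^2\beta_s/s,\qquad\|\Delta u_t\|_\infty\le C\beta_s/s .
\]
The second bound gives $|u_{2s}(v)-u_{2s+r}(v)|\le Cr\beta_s/s$. Since $k_r^v$ is symmetric about $v$, we conclude that
\[
|X_{s,r}|\le\frac{C\beta_s}{s}\Big(r\kappa_r+\frac1N\sum_zk_r^v(z)^2|z-v|^2\Big).
\]
The bracket is at most $Cr^{-1/2}$. For $r\ge1$ this follows from Eq.~(\ref{kappa}). For $r\le1$ we also use $(k_r^v)^2\le1+Cr^{-3/2}NP_r(v,\cdot)$ and $\sum_zP_r(v,z)|z-v|^2\le r$. Integration over $r<s$ completes the proof of Eq.~(\ref{X}).

Together with Eq.~(\ref{xi}), this shows that on the whole cube
\begin{equation}\label{pointwise}
K|\partial_v^2F|\le C\min\big(y^{-5/3},\;y^{-2}Q^{1/5}\big).
\end{equation}
In particular, Eq.~(\ref{exact}) is justified. It remains to see that $Q$ is small under $\mu$. We apply Eq.~(\ref{dynkin}) to $Q^2$ and to $R$, using Eqs.~(\ref{apriori})--(\ref{heat}) and $\mu(1)\le x/2$:
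\[
4K\mu(Q)\le\mu(\partial^2Q^2)\le\E\int_0^\tau Q(\eta_t)\,dt=\tfrac12R(\eta_0)+K_2\,\mu(1)\le Cx .
\]
Now we use the first bound of Eq.~(\ref{pointwise}) and Eq.~(\ref{green}) for $y\le y_0$, and the second bound and H\"older's inequality for $y>y_0$. This gives
\[
K\mu(|\partial^2F|)\le Cx\big(y_0^{1/3}+y_0^{-2}K^{-1/5}\big).
\]
Choosing $y_0=K^{-3/35}$ and summing over the states, we obtain, for every initial configuration,
\begin{equation}\label{allinit}
T=\sum_{i=1}^SF(\eta^i)+O(K^{-1-1/35}).
\end{equation}

\subsection{Consensus time}

We evaluate Eq.~(\ref{allinit}) for homogeneous initial conditions with $\max_ix_i\le x_*<1$. From now on, constants may depend on $x_*$. The double integral in Eq.~(\ref{F}) is at most $CQ(Q+\xi)\le CQ$ in absolute value. By Eqs.~(\ref{random}) and (\ref{phibound}), the last two terms of Eq.~(\ref{F}) then contribute only $O(K/N)=O(K^{-2})$ to $T^H$.

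We are left with $\sum_if(x_i)$. For an eigenvalue $\lambda$, put
\[
\nu=2K\lambda,\qquad g_n=1-2\lambda\int e^{-2\lambda s}\alpha_n(s)\,ds .
\]
The $g_n$ are uniformly bounded. Since $\int_0^1G(x,m)m^n\,dm=(x-x^{n+2})/[(n+1)(n+2)]$, we have
\begin{equation}\label{series}
\sum_if(x_i)=K\,M(\vec x)-\sum_a\frac1{\lambda_a}\sum_{n\ge0}g_n(\nu_a)\,\frac{1-\sum_ix_i^{n+2}}{(n+1)(n+2)} .
\end{equation}
The Laplace transform of Eq.~(\ref{alpha}) is
\[
(\mathcal Bg)_n:=(\nu+2n-4)g_n-(n+1)(n+4)(g_{n+1}-g_n)=2n-4 .
\]
We solve it for large $\nu$ with the help of the function
\[
\Psi(t)=2t-2t^2(1-e^{-1/t}),\qquad\text{which satisfies}\qquad(1+2t)\Psi-t^2\frac{d\Psi}{dt}=2t .
\]
One has $0\le\Psi\le\min(1,2t)$, and both $d\Psi/dt$ and $(1+t)\,d^2\Psi/dt^2$ are bounded. Taylor's formula then shows that $g^*_n=\Psi(n/\nu)-4/\nu$ obeys
\[
(\mathcal Bg^*)_n=2n-4+O((n+1)/\nu).
\]
On the other hand, $\mathcal B$ maps the sequence $n+1$ to $(n+1)(\nu+n-8)$, which is at least $\nu(n+1)/2$ for $\nu\ge16$. For $C$ large, the two sequences $C(n+1)/\nu^2\pm(g_n-g_n^*)$ therefore have a nonnegative image under $\mathcal B$, and they tend to $+\infty$. They must be nonnegative, because the image would be negative at a negative minimum. Hence
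\begin{equation}\label{gn}
g_n=\Psi(n/\nu)-\frac4\nu+O\Big(\min\Big(1,\frac{n+1}{\nu^2}\Big)\Big).
\end{equation}

To sum over $n$, we write $\Psi(t)=2t/(1+t)+t^2\chi(t)$, with $\chi(t)=2[(1+t)^{-1}-1+e^{-1/t}]$. Partial fractions give, with $\gamma$ Euler's constant,
\[
\sum_{n\ge0}\frac{2n}{(n+\nu)(n+1)(n+2)}=\frac2\nu(\ln\nu+\gamma-2)+O(\nu^{-2}\ln\nu).
\]
The function $\chi$ has bounded variation and is $O(\min(t,t^{-2}))$. Its contribution is thus a Riemann sum, equal to $\nu^{-1}\int_0^\infty\chi\,dt+O(\nu^{-2})$. The integral is $2(\gamma-1)$, because $\int_0^t(1-e^{-1/t'})\,dt'=\ln t+1-\gamma+o(1)$ as $t\to\infty$. Adding the term $-4/\nu$ of Eq.~(\ref{gn}), we find
\[
\sum_{n\ge0}\frac{g_n}{(n+1)(n+2)}=\frac2\nu(\ln\nu+2\gamma-5)+O(\nu^{-2}\ln\nu).
\]
Eq.~(\ref{gn}) also implies $g_n=(2n-4)/\nu+O((n+1)^2/\nu^2)$, so that for $x\le x_*$
\[
\sum_{n\ge0}\frac{g_n\,x^{n+2}}{(n+1)(n+2)}=-\frac2\nu\big[4x+(4-3x)\ln(1-x)\big]+O(x\nu^{-2}).
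\]
When these two sums are inserted in Eq.~(\ref{series}), their errors add up to $O(K^{-2}\ln K)$.

We have thus proved our second result. \emph{In dimensions $d=2$ and $3$, for homogeneous initial conditions with any number of states and $\max_ix_i\le x_*<1$,}
\begin{equation}\label{main2}
\boxed{\;\begin{aligned}
T^H=K\,M(\vec x)&-\frac1K\sum_a\frac1{\lambda_a^2}\Big[\ln(2K\lambda_a)+2\gamma-1+\sum_{i=1}^S(4-3x_i)\ln(1-x_i)\Big]\\
&+O\big(K\eps^{1+1/70}\big),
\end{aligned}\;}
\end{equation}
\emph{as $L\to\infty$, with an error constant that depends only on $x_*$.}

The correction equals $-\frac12K\eps\ln(1/\eps)+O(K\eps)$. Consensus on a large lattice is therefore reached earlier than the mean-field time $KM(\vec x)$, by an amount that does not depend on $\vec x$ to leading order. It also follows that the bound in Eq.~(\ref{main1}) is optimal up to the value of $C$, logarithm included.

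We now return to the usual units, $q=1/(2d)$. In $d=2$, Montroll \cite{Montroll} showed that $K=N(\pi^{-1}\ln N+0.195\ldots)+O(1)$. The low eigenvalues are $\lambda\simeq\pi^2|k|^2/N$, and $\sum_{k\ne0}|k|^{-4}=2\pi^2\mathcal G/3$. Substitution in Eq.~(\ref{main2}) gives Eq.~(\ref{square}). In $d=3$, $K/N$ tends to the lattice Green function at the origin, $w_3=1.516\ldots$, and $\lambda\simeq2\pi^2|k|^2/(3L^2)$. Hence
\begin{equation}
T^H=K\,M(\vec x)-\frac{9+o(1)}{4\pi^4w_3}\Big(\sum_{k\in\mathbb Z^3\setminus\{0\}}|k|^{-4}\Big)L\ln L .
\end{equation}

\subsection{Effect of the number of states}

Let $T^H(S)$ be the consensus time for equal densities $x_i=1/S$. For $S=N$, the sum over $i$ in Eq.~(\ref{main2}) equals $-4+O(1/N)$. The terms $\ln(2K\lambda_a)$ cancel when two values of $S$ are compared, and in $d=2,3$ we obtain
\begin{equation}
\frac{T^H(N)-T^H(S)}{K}=1-(S-1)\ln\frac S{S-1}+\eps\Big[4-(4S-3)\ln\frac S{S-1}\Big]+O(\eps^{1+1/70}).
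\end{equation}
The terms without $\eps$ are the mean-field saturation law of Ref.~\cite{SBP}, and the bracket is its lattice correction. Similarly, the ratio between the case $S=N$ and the binary case tends to its mean-field value $1/\ln2$ from above:
\begin{equation}
\frac{T^H(N)}{T^H(2)}=\frac1{\ln2}\Big[1+\frac{1-\ln2}{2\ln2}\,\eps\ln\frac1\eps+O(\eps)\Big].
\end{equation}

\subsection{Number of surviving states $s(t)$}

Let $s(t)$ be the mean number of states present at time $t$. Then $s(t)-1$ is the mean number of states that are present but will eventually lose. State $i$ disappears exactly when $1-\eta^i$ is absorbed at $1$. Eq.~(\ref{onestate}) therefore gives, on any walk-regular network,
\begin{equation}
\int_0^\infty[s(t)-1]\,dt=\sum_{i=1}^S\Theta(1-\eta^i)=\sum_{i=1}^S\Big[-Kx_i\ln x_i+\frac{Q(\eta^i)}{2x_i}\Big]+O\Big(SK\eps\ln\Big(1+\frac1\eps\Big)\Big).
\end{equation}
For fixed $S$ and small $\eps$, the area under the decay curve is thus $K$ times the Shannon entropy of the initial densities, plus a pattern term.

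\subsection{Effects of correlated initial configurations}

Since $Q\ge0$, Eq.~(\ref{main1}) shows that spatial correlations can only delay consensus, up to the stated error. As an example we take the analogue, in any dimension $d\ge2$, of the blocks simulated on the ring in Ref.~\cite{SBP}. The lattice is cut into $S$ parallel slabs of width $L/S$, one for each state, and we call the consensus time $T^C(S)$.

For a slab of density $x$, the potential $U$ depends on one coordinate only. Its discrete gradient is $2d$ times a centered triangular wave of height $Lx(1-x)$, which gives $Q=dL^2x^2(1-x)^2/6+O(x(1-x))$. Consequently,
\begin{equation}
T^C(S)-T^H(S)=\frac{dL^2}{12}\,\frac{S-1}{S^2}+O\Big(K\eps\ln\frac1\eps\Big).
\end{equation}
By the table in Sec.~\ref{sec:net}, the error is $o(L^2)$ for every $d\ge2$. For fixed $S$ this determines the delay to leading order, although the delay is itself negligible compared with $T^H(S)$.

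\section{Conclusions}\label{sec:concl}

We have turned the mean-field formula for the consensus time of the multi-state voter model into a statement about finite networks with an optimal error bound. On every walk-regular network, the time scale is Kemeny's constant, the initial pattern enters through its electrostatic energy, and the remaining relative error is at most of order $\eps\ln(1+1/\eps)$, whatever the number of states. On the square and cubic lattices we have computed this remainder explicitly. It is negative for homogeneous initial conditions and is given by a sum over the Laplacian modes.

Our results concern mean times and symmetric rates. In $d=1$ they give only an upper bound of the right order, and for $d\ge4$ we have bounded the correction without identifying it. We have made no attempt to optimize the exponent $1/70$ in Eq.~(\ref{main2}). The corrections to the full distribution of the consensus time, and to $s(t)$ at a fixed time, are not treated here.

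\end{document}
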